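\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\epsilon}{\varepsilon}

\title{Collapsing of $ALH^*$-Gravitational Instantons without Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Takahashi showed that $ALH^*$-gravitational instantons near a large complex structure limit collapse, depending on the scale, to a special K\"ahler plane, a flat plane or a half-line. We give a short proof which uses no approximate metric and no Monge--Amp\`ere estimate. The energy density of the elliptic fibration is subharmonic, and its average on each fibre is known exactly. The weak Harnack inequality turns these two facts into a sharp gradient bound, and the collapsing follows from that bound. The argument allows arbitrary singular fibres, and it also identifies the two non-collapsed limits conjectured by Lin and Takahashi.
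\end{abstract}
\maketitle

\section{Introduction}

A gravitational instanton is a complete non-compact hyperK\"ahler $4$-manifold with square integrable curvature. Those of type $ALH^*$ have volume growth $r^{4/3}$, and they can be described in two ways.
\begin{enumerate}
\item They are Tian--Yau metrics \cite{TY} on $\check X=\check Y\setminus\check D$, where $\check Y$ is a weak del Pezzo surface of degree $d$ and $\check D$ is a smooth anti-canonical curve.
\item They are asymptotically semi-flat metrics \cite{Hein,CJL2} on $X=Y\setminus D$, where $Y$ is a rational elliptic surface and $D$ is a fibre of type $I_d$.
\end{enumerate}
Collins--Jacob--Lin \cite{CJL,CJL2,CJL3} proved that a hyperK\"ahler rotation takes the first description to the second. They also proposed that $(\check Y_i,\check D_i)$ approaches a large complex structure limit when $\check D_i$ degenerates to an irreducible nodal curve on a smooth surface. Lau--Lee--Lin \cite{LLL} showed that the rational elliptic surfaces $Y_i$ then converge to a surface $Y_0$. The behavior of the metrics was determined by Lin--Takahashi \cite{LT}, in analogy with the theorem of Gross--Wilson \cite{GW} for K3 surfaces.

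Let $\tau_i$ be the modulus of $\check D_i$, let $\check g_i$ be the Tian--Yau metric, and let $\pi_i:X_i\to\C$ be the elliptic fibration. The terms used in the next two statements are defined in Section \ref{sec:ALH}.

\begin{thm}[{\cite[Theorem 1.4]{LT}}]\label{thm:lcsl}
Suppose that $(\check Y_i,\check D_i)$ converges to a large complex structure limit, with bounded K\"ahler classes. Let $p_i\in\check X_i$ lie in the finite region, with $\pi_i(p_i)$ convergent. Then $(\check X_i,(\im\tau_i)^{-3/2}\check g_i,p_i)$ converges in the pointed Gromov--Hausdorff sense to an integral affine plane with finitely many singular points, equipped with a Hessian metric.
\end{thm}

This is a special case of the main theorem, which treats all collapsing scales. For $c_i>0$ put
\begin{equation}\label{eq:ab}
a_i=\kappa\,c_i(\im\tau_i)^{-1/2},\qquad b_i=\kappa\,c_i(\im\tau_i)^{3/2},\qquad \kappa=(2\pi)^{3/2}\sqrt d .
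\end{equation}
For the metric $c_i\check g_i$, the number $a_i$ is the area of a fibre and $b_i$ is the scale of the base. Write $g_{SK}$ for the special K\"ahler metric on the base of $Y_0$.

\begin{thm}[{cf.\ \cite[Theorem 5.3]{LT}}]\label{thm:main}
Let $(\check X_i,\check g_i,p_i)$ be an admissible sequence. Then $(\check X_i,c_i\check g_i,p_i)$ has the following pointed Gromov--Hausdorff limits.
\begin{enumerate}
\item If $b_i\to\infty$ and $a_i\to0$, the limit is the flat plane $\R^2$.
\item If $b_i\to b\in(0,\infty)$ and $\pi_i(p_i)\to z_*$, the limit is $(\C,b\,g_{SK},z_*)$.
\item If $b_i\to0$, the limit is the half-line $(\R_+,0)$.
\end{enumerate}
\end{thm}

The condition on the base points in (2) always holds along a subsequence. In \cite{LT}, case (1) is stated under the stronger hypothesis $c_i(\im\tau_i)^{-1/6}\to0$. The two remaining scales are the subject of \cite[Conjecture 5.5]{LT}, which we prove in Theorem \ref{thm:conj}.

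The proof in \cite{LT} follows the gluing strategy of \cite{GW}. Ooguri--Vafa metrics are glued to a semi-flat metric, and the result is twisted into the required K\"ahler class. The Torelli theorem for $ALH^*$ metrics and estimates for the complex Monge--Amp\`ere equation then compare it with the true metric. The rate at which singular fibres collide must also be controlled.

We work directly with the true metric and study one function, $u=|\nabla\re z|^2$, where $z$ is the coordinate of the base. Write the special K\"ahler metric as $\rho|dz|^2$. After a suitable scaling, three facts are immediate: $u$ is subharmonic, its average on a fibre is $1/\rho$, and $u\rho\to1$ at infinity. By the weak Harnack inequality, a subharmonic function is close to its maximum on most of a ball around a maximum point. If the ball contains whole fibres, the maximum must therefore be close to $1/\rho$. A continuity argument starting from infinity makes this precise and gives $u\rho\le1+o(1)$. This bounds distances from below and shows that the fibres are small. The upper bound on distances is the Cauchy--Schwarz inequality. From the theory of $ALH^*$ metrics we use only the description of a single metric in Theorem \ref{thm:CJL}, with no uniformity in $i$. No result proved in \cite{LT} is used.

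Several ingredients have precedents. In the compact case, Song--Tian \cite{ST} and Tosatti \cite{T} study collapsing without gluing, using the Schwarz lemma and integration over fibres. Sharp bounds for the energy density of the projection appear in Tosatti--Weinkove--Yang \cite{TWY}. Those arguments rest on estimates for a K\"ahler potential, which we do not need. Cheeger--Colding--Minicozzi \cite{CCM} use the principle that the gradient of a harmonic function is close to its supremum in the mean. Volume comparison is used to handle singular fibres by Gross--Tosatti--Zhang \cite{GTZ}. For K3 surfaces with general singular fibres or varying complex structure, see \cite{CVZ,OO,OT}.

Section \ref{sec:ALH} fixes the setting and records some elementary properties of the base. Section \ref{sec:apriori} proves the gradient bound, and Section \ref{sec:limits} deduces the theorems.

\section{$ALH^*$-Gravitational Instantons}\label{sec:ALH}

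\subsection{The hyperK\"ahler rotation}
Let $\check Y$ be a weak del Pezzo surface of degree $d$. Let $\check D\cong\C/(\Z+\tau\Z)$ be a smooth anti-canonical curve, with $\tau$ in the standard fundamental domain. Denote by $F,F'\in H_2(\check X,\Z)$ the tubes over the cycles $1,\tau$ of $\check D$. Let $\check\Omega$ be the $2$-form with a simple pole along $\check D$ such that
\[
\int_F\check\Omega=\kappa(\im\tau)^{-1/2},\qquad\text{and hence}\qquad\int_{F'}\check\Omega=\tau\kappa(\im\tau)^{-1/2}.
\]
This is the usual normalization, in which the residue of $\check\Omega$ gives $\check D$ area $2\pi d$. A \emph{Tian--Yau metric} $\check g$ is a complete K\"ahler metric on $\check X$, asymptotic to the Calabi ansatz, whose K\"ahler form satisfies $\check\omega^2=\frac12\check\Omega\wedge\overline{\check\Omega}$ and whose class is restricted from $\check Y$. In particular $\int_F\check\omega=\int_{F'}\check\omega=0$.

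\begin{thm}[{\cite{CJL}, \cite[Proposition 4.11]{CJL2}, \cite[Section 3]{CJL3}}]\label{thm:CJL}
Let $X$ be the hyperK\"ahler rotation of $\check X$ with K\"ahler form $\omega=\re\check\Omega$ and holomorphic volume form $\Omega=\check\omega-\sqrt{-1}\im\check\Omega$.
\begin{enumerate}
\item There is a proper elliptic fibration $\pi:X\to\C$ with fibre class $F$. Adding an $I_d$-fibre $D$ over $\infty$ gives a rational elliptic surface $Y$, and $\Omega$ has a simple pole along $D$.
\item Near infinity there is a generalized semi-flat metric $\omega_{sf}$ with $|\omega-\omega_{sf}|_{\omega_{sf}}\to0$.
\end{enumerate}
\end{thm}

The only property of $\omega_{sf}$ that we use is that it is flat on each fibre.

Let $\Gamma\in H_2(X,\Z)$ be the torus swept out by the vanishing cycle of $D$ over a large circle in $\C$. We have the exact sequences
\begin{equation}\label{eq:les}
0\to\Z F\oplus\Z F'\to H_2(X,\Z)\to\check D^\perp\to0,\qquad 0\to\Z\Gamma\to H_2(X,\Z)\to D^\perp\to0 .
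\end{equation}
Here $\check D^\perp$ is negative definite. The lattice $D^\perp$, which is orthogonal to all components of $D$, is negative semi-definite with kernel $\Z[D]$. So $\{F,F'\}$ and $\{F,\Gamma\}$ are two bases of the kernel of the intersection form on $H_2(X,\Z)$. Since $\int_F\Omega=0$, we obtain
\begin{equation}\label{eq:periods}
\int_F\omega=\kappa(\im\tau)^{-1/2},\qquad \Big|\int_\Gamma\Omega\Big|=\Big|\int_{F'}\Omega\Big|=\kappa(\im\tau)^{1/2}.
\end{equation}

\subsection{The special K\"ahler metric}\label{sec:SK}
Let $(Y,D)$ be a rational elliptic surface with an $I_d$-fibre over $z=\infty$, and put $X_z=\pi^{-1}(z)$. Let $\Omega^\circ$ be a $2$-form with a simple pole along $D$ and $|\int_\Gamma\Omega^\circ|=1$. Along a smooth fibre write $\Omega^\circ=dz\wedge\theta$, and let $L(z)\subset\C$ be the period lattice of $\theta$ on $X_z$. Set
\[
\rho(z)=\text{area of }\C/L(z),\qquad \ell(z)=\text{diameter of }\C/L(z).
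\]
The Weierstrass invariants $P(z),Q(z)$ of $L(z)$ are the coefficients of a Weierstrass equation $y^2=4x^3-Px-Q$ for $Y$. They are polynomials of degrees $4$ and $6$. The polynomial $P^3-27Q^2$ has degree $12-d$, and its zero set $\Delta$ is the set of critical values of $\pi$ in $\C$.

The \emph{special K\"ahler metric} is $\rho|dz|^2$ on $\C\setminus\Delta$. It is a Hessian metric for the following reason. Let $\varpi_1,\varpi_2$ be a local oriented basis of $L(z)$, and write $\int\varpi_j\,dz=y_j+\sqrt{-1}v_j$. The charts $(y_1,y_2)$ form an integral affine structure, and $\rho|dz|^2=dy_1\,dv_2-dy_2\,dv_1$. Since $\varpi_1dz\wedge\varpi_2dz=0$, the form $v_2\,dy_1-v_1\,dy_2$ is closed. The metric is the Hessian of a primitive of this form.

We write $(Y_i,D_i)\to(Y_0,D_0)$ if these pairs are the fibres over $t_i\to t_0$ of a holomorphic family of rational elliptic surfaces with an $I_d$-fibre. Choose $z$ and $\Omega^\circ$ continuously in the family. Then $L_i(z)\to L_0(z)$ locally uniformly on $\C\setminus\Delta_0$, so $P_i\to P_0$ and $Q_i\to Q_0$ as polynomials. We put $g_{SK}=\rho_0|dz|^2$.

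For small $\delta>0$, let $N_\delta$ be the union of the open discs of radius $\delta$ centered at the points of $\Delta_0$, and let $G_\delta=\C\setminus N_\delta$. We always take the closures of these discs to be disjoint. For large $i$ we have $\Delta_i\subset N_\delta$.

\begin{lem}\label{lem:base}
Suppose that $(Y_i,D_i)\to(Y_0,D_0)$. The following hold for $i=0$ and for all large $i$.
\begin{enumerate}
\item As $z\to\infty$, uniformly in $i$,
\[
\rho_i(z)=(1+o(1))\frac{d\log|z|}{8\pi^3|z|^2},\qquad \ell_i(z)=O\Big(\frac{\log|z|}{|z|}\Big).
\]
Consequently $\rho_i/\rho_0\to1$ uniformly on each $G_\delta$.
\item $\rho_0(z)\to\infty$ as $z\to\Delta_0$.
\item $\int_{N_\delta}\rho_i\le C\delta^{1/6}$, and $\rho_0\le C|z-z'|^{-11/6}$ near each $z'\in\Delta_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice $zL_i(z)$ has invariants $(z^{-4}P_i,z^{-6}Q_i)$. These are holomorphic at $z=\infty$, where they give a nonzero point of the curve $P^3=27Q^2$. Near such a point, the parameters $(k,q)$ of the lattice $\frac{k}{2\pi}\big(\Z+\frac{\log q}{2\pi\sqrt{-1}}\Z\big)$ are holomorphic coordinates. Therefore
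\[
L_i(z)=\frac{k_i(z)}{2\pi z}\Big(\Z+\frac{\log(m_i(z)z^{-d})}{2\pi\sqrt{-1}}\,\Z\Big),
\]
where $k_i,m_i$ are holomorphic and nowhere zero on a fixed neighborhood of $\infty$, and converge uniformly to $k_0,m_0$. The normalization of $\Omega^\circ$ says that $|k_i(\infty)|=1$. This proves (1).

Next write $L_i(z)=\lambda(\Z+\nu\Z)$ with $\nu$ in the standard fundamental domain. Then
\[
\rho_i=|\lambda|^2\im\nu,\qquad P_i^3-27Q_i^2=\lambda^{-12}\Phi(\nu),
\]
where $\Phi$ is the discriminant cusp form. The Eisenstein series of weights $4$ and $6$ have no common zero, even at the cusp, so $|\lambda|$ is bounded below for bounded $z$. Suppose $\rho_0$ were bounded along a sequence tending to $\Delta_0$. Then $|\lambda|$ and $\im\nu$ would be bounded above, and $P_0^3-27Q_0^2$ could not tend to zero. This proves (2).

Finally, $(\im\nu)^6|\Phi(\nu)|$ is bounded. If $\zeta_1,\dots,\zeta_{12-d}$ are the roots of $P_i^3-27Q_i^2$, it follows that
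\[
\rho_i\le C|P_i^3-27Q_i^2|^{-1/6}\le C\sum_j|z-\zeta_j|^{-(12-d)/6}.
\]
Since $12-d\le11$, this gives (3).
\end{proof}

We set $\rho_0=\infty$ on $\Delta_0$, so that $\rho_0:\C\to(0,\infty]$ is continuous. By (3), the radii and boundary circles of the discs in $N_\delta$ have $g_{SK}$-length at most $C\delta^{1/12}$. By (1), the length metric $\dist_0$ of $g_{SK}$ satisfies
\begin{equation}\label{eq:r}
r(z):=\dist_0(0,z)\asymp(\log|z|)^{3/2}\qquad\text{as }z\to\infty .
\end{equation}
Thus $(\C,\dist_0)$ is the metric completion of $(\C\setminus\Delta_0,g_{SK})$. We denote it by $(\C,g_{SK})$.

\subsection{Large complex structure limits}
We use the setting of \cite[Definitions 2.14 and 5.1]{LT}, where the notion of finite region presupposes that $Y_i$ converges.

\begin{defn}
A sequence $(\check X_i,\check g_i,p_i)$ of pointed Tian--Yau spaces of degree $d$ is \emph{admissible} if
\begin{itemize}
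\item $\im\tau_i\to\infty$;
\item the pairs of Theorem \ref{thm:CJL} satisfy $(Y_i,D_i)\to(Y_0,D_0)$ for some $(Y_0,D_0)$;
\item $p_i$ lies in the \emph{finite region}, that is, $\pi_i(p_i)$ stays in a compact subset of $\C\setminus\Delta_0$.
\end{itemize}
\end{defn}

We say that $(\check Y_i,\check D_i)$ converges to a \emph{large complex structure limit} if it converges, in a smooth family of weak del Pezzo surfaces with anti-canonical curves, to a pair $(\check Y_0,\check D_0)$ with $\check D_0$ irreducible and nodal. The next result is needed only to deduce Theorem \ref{thm:lcsl} from Theorem \ref{thm:main}.

\begin{prop}[Lau--Lee--Lin \cite{LLL}]\label{prop:LLL}
Suppose that $(\check Y_i,\check D_i)$ converges to a large complex structure limit and that the classes $[\check\omega_i]$ are bounded. Then $\im\tau_i\to\infty$, and $(Y_i,D_i)$ converges to the pair $(Y_0,D_0)$ with trivial periods.
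\end{prop}

\begin{proof}
The result is stated in \cite{LLL} for exact metrics, so we include the period computation. The period point of $(Y,D)$ is the character $\gamma\mapsto\exp\big(2\pi\sqrt{-1}\int_\gamma\Omega/\int_\Gamma\Omega\big)$ of $D^\perp$. Within a deformation type of anti-canonical pairs, every character occurs, it determines the pair, and it is a local coordinate on the deformation space \cite[Theorem 1.8]{GHK}, \cite[Theorems 3.16 and 3.17]{Fr}. The curve $D$ is a fibre exactly when the character is trivial on $[D]$. There is one deformation type for each $d\ne8$. For $d=8$ there are two, distinguished by the lattice $D^\perp/\Z[D]$ \cite[Propositions 9.15 and 9.16]{Fr}.

Since $\check D_0$ is irreducible, a basis of $\check D_0^\perp$ is represented by cycles $\gamma_j$ in $\check Y_0\setminus\check D_0$. These persist in $\check X_i$. By \eqref{eq:les} they give a basis of $D_i^\perp/\Z[D_i]$ whose Gram matrix is independent of $i$. As $\check D_i$ acquires a node, $\im\tau_i\to\infty$ and the vanishing cycle is the cycle $1$. The limiting residue form has a nonzero period on this cycle, so the forms $\check\Omega_i/\int_F\check\Omega_i$ converge away from $\check D_0$. Hence $\int_{\gamma_j}\Omega_i=O(1)$, while $|\int_\Gamma\Omega_i|\to\infty$ by \eqref{eq:periods}. So the period points tend to the trivial character. This holds for any choice of markings, because a definite lattice has finitely many isometries. The cited results now give the convergence.
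\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

Given a Tian--Yau metric $\check g$, put
\[
\epsilon=(\im\tau)^{-1},\qquad g=\kappa^{-1}(\im\tau)^{-3/2}\,\check g ,
\]
and rescale $\omega$ and $\Omega$ accordingly. By \eqref{eq:periods}, the fibres have area $\epsilon^2$, and $\Omega=\epsilon\,\Omega^\circ$ up to a phase. In the notation \eqref{eq:ab}, we have $c_i\check g_i=b_ig_i$ and $a_i=b_i\epsilon_i^2$.

Regard $z$ as a holomorphic function on $X$, and define
\[
u=|\nabla\re z|_g^2 .
\]
Then $|dz(v)|\le\sqrt u\,|v|$ for every tangent vector $v$. Since $\re z$ is harmonic and $g$ is Ricci-flat, the Bochner formula shows that $u$ is subharmonic on $X$. The goal of this section is the following bound.

\begin{thm}\label{thm:gradient}
For an admissible sequence and every small $\delta>0$,
\[
\limsup_{i\to\infty}\ \sup_{\pi_i^{-1}(G_\delta)}u_i\,\rho_0\le1 .
\]
\end{thm}

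\subsection{Integration over the fibres}
We first consider a single metric. At a point of a smooth fibre choose a unitary coframe $e_1,e_2$ with $dz=\sqrt u\,e_1$ and $\epsilon\,\Omega^\circ=e_1\wedge e_2$. Then $e_2=\epsilon\sqrt u\,\theta$ on the fibre. Let $d\mu=\frac{\sqrt{-1}}2\theta\wedge\bar\theta$, and let $dm$ be Lebesgue measure on $\C$. Extending $\theta$ by zero on the orthogonal complement of the fibre, we get
\begin{equation}\label{eq:metric}
g=u^{-1}|dz|^2+\epsilon^2u\,|\theta|^2,\qquad dV=\epsilon^2\,d\mu\,dm .
\end{equation}
Since the fibres have area $\epsilon^2$,
\begin{equation}\label{eq:fibre}
\int_{X_z}u\,d\mu=1,\qquad\int_{X_z}d\mu=\rho(z).
\end{equation}
Hence, for every open set $W\subset\C$,
\begin{equation}\label{eq:tube}
\int_{\pi^{-1}(W)}u\,dV=\epsilon^2m(W),\qquad\Vol\pi^{-1}(W)=\epsilon^2\int_W\rho\,dm .
\end{equation}
It also follows from \eqref{eq:metric} that
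\begin{equation}\label{eq:diam}
\operatorname{diam}X_z\le\epsilon\,\ell(z)\max_{X_z}\sqrt u .
\end{equation}
By Theorem \ref{thm:CJL}(2) and \eqref{eq:metric}, the ratio of the maximum to the minimum of $u$ on $X_z$ tends to $1$ as $z\to\infty$. Together with \eqref{eq:fibre}, this gives
\begin{equation}\label{eq:infinity}
u\rho\to1\quad\text{at infinity in }X .
\end{equation}

\begin{lem}\label{lem:lift}
Every piecewise smooth path $\gamma$ in $\C\setminus\Delta$ has a lift to $X$ of length at most $\int_\gamma\sqrt\rho\,|dz|$.
\end{lem}

\begin{proof}
Consider the lifts that are orthogonal to the fibres. They are also $\omega$-orthogonal to the fibres, so they define the symplectic parallel transport. This preserves $\omega|_{X_z}$, and hence the probability measure $u\,d\mu$. Each lift has length $\int u^{-1/2}|dz|$. By the Cauchy--Schwarz inequality and \eqref{eq:fibre}, the average length is
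\[
\int_\gamma\Big(\int_{X_z}u^{1/2}\,d\mu\Big)|dz|\le\int_\gamma\sqrt\rho\,|dz| .\qedhere
\]
\end{proof}

\subsection{The gradient bound}
We use Moser's weak Harnack inequality in the following form \cite[Chapter 11]{Li}, \cite{SC}. There are absolute constants $\alpha\in(0,1]$ and $C_0$ such that, on any complete $4$-manifold with $\operatorname{Ric}\ge0$, every smooth superharmonic function $v\ge0$ on $B(x,8t)$ satisfies
\begin{equation}\label{eq:harnack}
\frac1{\Vol B(x,t)}\int_{B(x,t)}v^\alpha\,dV\le C_0\,v(x)^\alpha .
\end{equation}
No lower bound on the volume is required.

\begin{lem}\label{lem:key}
Let $U\subset\C\setminus\Delta$ be an open disc of radius $R$, and let $x\in X$ lie over its center. Suppose that $u\le\Lambda$ on $\pi^{-1}(U)$ and that $16\,\epsilon\Lambda\sup_U\ell\le R$. Then
\[
1-\frac1{\Lambda\inf_U\rho}\le16C_0\Big(1-\frac{u(x)}\Lambda\Big)^\alpha .
\]
\end{lem}

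\begin{proof}
Put $t=\epsilon\sqrt\Lambda\,\sup_U\ell$. By \eqref{eq:diam}, the fibres over $U$ have diameter at most $t$. Since $|dz|\le\sqrt\Lambda$ over $U$ and $16t\sqrt\Lambda\le R$, the ball $B(x,16t)$ lies in $\pi^{-1}(U)$. Let $T=\pi^{-1}\big(\pi(B(x,t))\big)$ be the union of the fibres that meet $B(x,t)$. Then
\[
B(x,t)\subset T\subset B(x,2t),
\]
so $\Vol B(x,2t)\le16\Vol T$ by the Bishop--Gromov inequality.

The function $v=1-u/\Lambda$ is superharmonic on $B(x,16t)$ and takes values in $[0,1]$. By \eqref{eq:tube}, the average of $u$ over $T$ is at most $1/\inf_U\rho$. Therefore
\[
1-\frac1{\Lambda\inf_U\rho}\le\frac1{\Vol T}\int_Tv\,dV\le\frac{16}{\Vol B(x,2t)}\int_{B(x,2t)}v^\alpha\,dV\le16C_0\,v(x)^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Fix $\eta\in(0,1)$ and put $s_0=\sup_{G_\delta}\rho_0$. Choose $\beta\in(0,\frac12)$ with
\begin{equation}\label{eq:beta}
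16C_0\,\beta^\alpha<\frac\eta{1+\eta}.
\end{equation}
By Lemma \ref{lem:base}(2), the set $\{\rho_0\le s_0\}$ stays away from $\Delta_0$. By Lemma \ref{lem:base}(1) and compactness, there are then constants $\sigma,C_1>0$ with the following property. For all large $i$ and all $z_0$ with $\rho_0(z_0)\le s_0$, the disc $U$ of radius $R=\sigma(1+|z_0|)$ about $z_0$ avoids $\Delta_0\cup\Delta_i$, and
\begin{equation}\label{eq:disc}
\min(\rho_0,\rho_i)\ge(1-\beta)\rho_0(z_0),\qquad\ell_i\le C_1R\,\rho_0(z_0)\qquad\text{on }U .
\end{equation}
Fix any such $i$ for which also $64C_1\epsilon_i\le1$. We show that $u_i\rho_0\le1+\eta$ over $G_\delta$.

\smallskip\noindent\textbf{Step 1: a continuous family of suprema.} For $0<s\le s_0$ define
\[
S(s)=\sup_{X_i}\,u_i\min(\rho_0,s).
\]
By \eqref{eq:infinity} and Lemma \ref{lem:base}(1), $u_i\rho_0\to1$ at infinity in $X_i$, so $S(s)$ is finite. It is continuous, since $S(s)\le S(s')\le\frac{s'}sS(s)$ for $s\le s'$.

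The set $\{\rho_0>s\}$ is a bounded open neighborhood of $\Delta_0$, and $\rho_0=s$ on its boundary. The maximum principle for $u_i$ on its preimage gives
\begin{equation}\label{eq:S}
S(s)=\sup_{\pi_i^{-1}\{\rho_0\le s\}}u_i\,\rho_0 .
\end{equation}
As $s\to0$, the set $\{\rho_0\le s\}$ leaves every compact set. Hence $S(s)\to1$.

\smallskip\noindent\textbf{Step 2: $S$ omits the value $1+\eta$.} Suppose $S(s)=1+\eta$. Since $u_i\rho_0\to1$ at infinity, the supremum in \eqref{eq:S} is attained at a point $x$. Let $z_0=\pi_i(x)$, so that $\rho_0(z_0)\le s$, and let $U$ be the disc above. On $U$ we have $\min(\rho_0,s)\ge(1-\beta)\rho_0(z_0)$. Therefore
\[
u_i\le\Lambda:=\frac{1+\eta}{(1-\beta)\rho_0(z_0)}=\frac{u_i(x)}{1-\beta}\qquad\text{on }\pi_i^{-1}(U).
\]
Since $\Lambda\rho_0(z_0)\le4$, the bounds \eqref{eq:disc} give $16\epsilon_i\Lambda\sup_U\ell_i\le64C_1\epsilon_iR\le R$ and $\Lambda\inf_U\rho_i\ge1+\eta$. Lemma \ref{lem:key} now yields $\eta/(1+\eta)\le16C_0\beta^\alpha$, contradicting \eqref{eq:beta}.

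\smallskip
By the two steps, $S(s_0)<1+\eta$. Since $\rho_0\le s_0$ on $G_\delta$, the theorem follows.
\end{proof}

\section{Collapsing Limits and the Partial Compactification}\label{sec:limits}

Fix an admissible sequence, and let $\dist_i$ be the distance function of $g_i$. Recall the function $r$ from \eqref{eq:r}. The following comparison holds on all of $X_i$, including the singular fibres and the end.

\begin{prop}\label{prop:dist}
Let $\eta>0$. For all large $i$ and all $x,y\in X_i$,
\[
\big|\dist_i(x,y)-\dist_0(\pi_ix,\pi_iy)\big|\le\eta\,\big(1+r(\pi_ix)+r(\pi_iy)\big).
\]
\end{prop}

\begin{proof}
Fix a small $\delta>0$. Constants $C$ are independent of $i$ and $\delta$. The symbol $o(1)$ denotes a quantity that tends to zero as $i\to\infty$ with $\delta$ fixed, uniformly in the points involved.

\smallskip\noindent\textbf{Step 1: points over $G_\delta$.} By Lemma \ref{lem:base}(1), $\ell_i/\sqrt{\rho_0}$ is bounded on $G_\delta$ by a multiple of $\sqrt{\log(2+|z|)}$. So \eqref{eq:diam}, Theorem \ref{thm:gradient} and \eqref{eq:r} give
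\begin{equation}\label{eq:small}
\operatorname{diam}\pi_i^{-1}(z)\le o(1)\,(1+r(z)),\qquad z\in G_\delta .
\end{equation}
A path in $\C$ with endpoints in $G_\delta$ can be rerouted into $G_\delta$ as follows. For each disc of $N_\delta$ in turn, replace the part between the first and last visits to the closed disc by a boundary arc. The $g_{SK}$-length of the new path exceeds that of the part of the old path inside $G_\delta$ by at most $C\delta^{1/12}$.

Let $x,y$ lie over $G_\delta$. Reroute the projection of a minimizing geodesic from $x$ to $y$. By Theorem \ref{thm:gradient},
\[
\dist_0(\pi_ix,\pi_iy)\le(1+o(1))\dist_i(x,y)+C\delta^{1/12}.
\]
Conversely, reroute an almost minimizing path from $\pi_ix$ to $\pi_iy$, and lift it by Lemma \ref{lem:lift}. Since $\rho_i/\rho_0\to1$ uniformly on $G_\delta$,
\[
\dist_i(x,y)\le(1+o(1))\dist_0(\pi_ix,\pi_iy)+C\delta^{1/12}+\operatorname{diam}\pi_i^{-1}(\pi_ix)+\operatorname{diam}\pi_i^{-1}(\pi_iy).
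\]
Combining these with \eqref{eq:small}, we get
\begin{equation}\label{eq:step1}
\big|\dist_i(x,y)-\dist_0(\pi_ix,\pi_iy)\big|\le o(1)\big(1+r(\pi_ix)+r(\pi_iy)\big)+C\delta^{1/12}.
\end{equation}

\smallskip\noindent\textbf{Step 2: points over $N_\delta$.} Let $x$ lie over $N_\delta$. Let $x'$ be a nearest point of $\pi_i^{-1}(G_\delta)$, and put $t=\dist_i(x,x')$. Then $B(x,t)\subset\pi_i^{-1}(N_\delta)$, and $\pi_ix'$ lies on the boundary of the disc containing $\pi_ix$.

Fix a closed disc $E\subset\C\setminus\Delta_0$, independent of $\delta$. For small $\delta$ and large $i$, \eqref{eq:step1} gives $\pi_i^{-1}(E)\subset B(x,t+C)$. By the Bishop--Gromov inequality, \eqref{eq:tube} and Lemma \ref{lem:base}(3),
\[
\Big(\frac t{t+C}\Big)^4\le\frac{\Vol B(x,t)}{\Vol B(x,t+C)}\le\frac{\int_{N_\delta}\rho_i}{\int_E\rho_i}\le C\delta^{1/6}.
\]
Thus $t\le C\delta^{1/24}$ when $\delta$ is small. Also $\dist_0(\pi_ix,\pi_ix')\le C\delta^{1/12}$. Hence \eqref{eq:step1} holds for all $x,y\in X_i$, with $C\delta^{1/24}$ as its last term. Choose $\delta$ small and then $i$ large.
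\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $c_i\check g_i=b_ig_i$, and put $z_i=\pi_i(p_i)$.

Suppose first that $b_i$ is bounded. Proposition \ref{prop:dist} with $y=p_i$ shows that $\sqrt{b_i}\dist_i(\cdot,p_i)$ is bounded on a sequence of sets exactly when $\sqrt{b_i}\,r\circ\pi_i$ is. On such sets, the proposition says that the distortion of the surjective map
\[
\pi_i:(X_i,b_ig_i,p_i)\to(\C,b_i\,g_{SK},z_i)
\]
tends to zero. So the two sequences have the same pointed limits. This proves (2).

For (3), it remains to find the tangent cone of $(\C,g_{SK})$ at infinity. By Lemma \ref{lem:base}(1) and \eqref{eq:r}, the circle through $z$ centered at $0$ has $\dist_0$-diameter at most $C(1+r(z))^{1/3}$. If $|z|\le|z'|$, a minimizing path from $0$ to $z'$ meets this circle. Therefore
\[
|r(z)-r(z')|\le\dist_0(z,z')\le|r(z)-r(z')|+C(1+r(z))^{1/3}.
\]
When $b_i\to0$, the surjective map $\sqrt{b_i}\,r:(\C,b_i\,g_{SK})\to\R_+$ thus has distortion tending to zero on balls of fixed radius. Since $\sqrt{b_i}\,r(z_i)\to0$, this proves (3).

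Now suppose that $b_i\to\infty$. As the limit in (1) does not depend on the subsequence, we may assume $z_i\to z_*\notin\Delta_0$. Set
\[
w_i=\sqrt{b_i\rho_0(z_*)}\,(z-z_i):X_i\to\C ,
\]
and fix $R>0$. The set $\{|w_i|\le3R\}$ lies over discs shrinking to $z_*$. By Theorem \ref{thm:gradient}, on this set
\begin{equation}\label{eq:w}
|\nabla\re w_i|^2_{b_ig_i}=\rho_0(z_*)\,u_i\le1+o(1).
\end{equation}
In particular, for large $i$ the ball of radius $R/2$ about $p_i$ lies in $\{|w_i|\le R\}$. For $x,y\in\{|w_i|\le R\}$ we claim that
\begin{equation}\label{eq:flat}
|w_i(x)-w_i(y)|-o(1)\le\sqrt{b_i}\dist_i(x,y)\le|w_i(x)-w_i(y)|+o(1)+C\sqrt{a_i}.
\end{equation}
The left inequality follows from \eqref{eq:w}, because a path from $x$ that leaves $\{|w_i|\le3R\}$ has length at least $2R-o(1)$. For the right inequality, lift the segment from $\pi_ix$ to $\pi_iy$ by Lemma \ref{lem:lift}. By \eqref{eq:diam} and \eqref{eq:w}, the two end fibres have diameter at most $C\sqrt{b_i}\,\epsilon_i=C\sqrt{a_i}$. This proves the claim. If $a_i\to0$, then \eqref{eq:flat} shows that the maps $w_i$ realize the convergence to the flat plane, which is (1).
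\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lcsl}]
The sequence is admissible by Proposition \ref{prop:LLL}. By Theorem \ref{thm:main}(2), the limit is $(\C,\kappa\,g_{SK})$. We saw in Section \ref{sec:SK} that $g_{SK}$ is Hessian for an integral affine structure on $\C\setminus\Delta_0$.
\end{proof}

\begin{rk}
For fixed $Y_0$ and $z_*$, the limits in Theorem \ref{thm:main} form a continuous path parametrized by $b\in[0,\infty]$, running from $\R_+$ to $\R^2$. These are the boundary points that \cite{LT} adds to the pointed moduli space. The statement on partial compactification in \cite[Theorem 1.5]{LT} is given there as a restatement of this list of limits.
\end{rk}

We finish with the non-collapsed scales, which are not needed above. Here we use one further result \cite{CN}, which builds on \cite{A,BKN}. A sequence of complete pointed Ricci-flat $4$-manifolds whose unit balls at the base points have volume bounded below subconverges to an orbifold with isolated singular points. The convergence is smooth away from those points.

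\begin{thm}\label{thm:conj}
Let $(\check X_i,\check g_i,p_i)$ be an admissible sequence.
\begin{enumerate}
\item If $a_i\to a\in(0,\infty)$ and $\pi_i(p_i)\to z_*$, then $(\check X_i,c_i\check g_i,p_i)$ converges smoothly to $\R^2\times T^2$. Here $T^2$ is the flat torus of area $a$ conformal to the fibre of $Y_0$ over $z_*$.
\item If $a_i\to\infty$, then it converges smoothly to flat $\R^4$.
\end{enumerate}
\end{thm}

\begin{proof}
By rescaling and passing to subsequences, both statements follow from the case $a_i=1$, $z_i\to z_*$. Then $b_i=\epsilon_i^{-2}\to\infty$, so \eqref{eq:w} and \eqref{eq:flat} apply. By \eqref{eq:tube}, the set $\{|w_i|<R\}$ has volume $\pi R^2+o(1)$, and the integral of $|\nabla\re w_i|^2$ over it is $\pi R^2$. With \eqref{eq:w}, this shows that $|\nabla\re w_i|^2\to1$ in $L^1$ on these sets. By \eqref{eq:flat} they have bounded diameter, so the sequence is non-collapsed.

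Pass to an orbifold limit $M$, which is hyperK\"ahler on its regular part. The functions $w_i$ subconverge to a proper holomorphic function $w$ with $|\nabla\re w|=1$. By the Bochner formula, $\nabla\re w$ is parallel. Its images under the three complex structures complete it to a parallel frame. So $M$ is flat with trivial holonomy, and therefore has no orbifold points.

The parallel fields $\nabla\re w$ and $\nabla\im w$ split $M$ as $\C\times w^{-1}(0)$. The compact flat surface $w^{-1}(0)$ is the smooth limit of the fibres $w_i^{-1}(0)$. It therefore has area $1$ and is conformal to $\C/L_0(z_*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989).

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

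\bibitem{CCM} J. Cheeger, T. Colding and W. Minicozzi, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. 5 (1995).

\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{CVZ} G. Chen, J. Viaclovsky and R. Zhang, \emph{Collapsing Ricci-flat metrics on elliptic K3 surfaces}, arXiv:1910.11321.

\bibitem{CJL} T. Collins, A. Jacob and Y.-S. Lin, \emph{Special Lagrangian submanifolds of log Calabi--Yau manifolds}, Duke Math. J. 170 (2021).

\bibitem{CJL2} T. Collins, A. Jacob and Y.-S. Lin, \emph{The SYZ mirror symmetry conjecture for del Pezzo surfaces and rational elliptic surfaces}, arXiv:2012.05416.

\bibitem{CJL3} T. Collins, A. Jacob and Y.-S. Lin, \emph{The Torelli theorem for $ALH^*$ gravitational instantons}, arXiv:2111.09260.

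\bibitem{Fr} R. Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).

\bibitem{GTZ} M. Gross, V. Tosatti and Y. Zhang, \emph{Gromov--Hausdorff collapsing of Calabi--Yau manifolds}, Comm. Anal. Geom. 24 (2016).

\bibitem{GW} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).

\bibitem{Hein} H.-J. Hein, \emph{Gravitational instantons from rational elliptic surfaces}, J. Amer. Math. Soc. 25 (2012).

\bibitem{LLL} S.-C. Lau, T.-J. Lee and Y.-S. Lin, \emph{SYZ mirror symmetry for del Pezzo surfaces and affine structures}, arXiv:2206.01681.

\bibitem{Li} P. Li, \emph{Geometric Analysis}, Cambridge University Press, 2012.

\bibitem{LT} Y.-S. Lin and R. Takahashi, \emph{Collapsing of $ALH^*$-gravitational instantons}, arXiv:2305.16096.

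\bibitem{OO} Y. Odaka and Y. Oshima, \emph{Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type}, arXiv:1810.07685.

\bibitem{OT} Z. Ouyang and G. Tian, \emph{Compactification of metric moduli space of K3 surfaces}, arXiv:2512.13315.

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler--Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007).

\bibitem{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. 3 (1990).

\bibitem{T} V. Tosatti, \emph{Adiabatic limits of Ricci-flat K\"ahler metrics}, J. Differential Geom. 84 (2010).

\bibitem{TWY} V. Tosatti, B. Weinkove and X. Yang, \emph{The K\"ahler--Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018).

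\end{thebibliography}

\end{document}
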